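\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\TLM}{\mathrm{TLM}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Positivity of intersection numbers on tropical Hassett spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the tropical Hassett spaces, of any genus, on which every product of $\psi$-classes has nonnegative weights; in genus $0$ we assume two heavy markings. They are the spaces with weight vector $(1,\dots,1,s/r,1/r,\dots,1/r)$, where $r$ and $s$ are odd. The classification extends to all simplicial stability conditions, and in each nonnegative case we compute the weights by subtraction-free formulas. For heavy/light and multicoloured spaces we also determine the support of every product. This generalises a theorem of Hahn--Li on heavy/light spaces of genus $0$.
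\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we ask when products of tropical $\psi$-classes are effective. Hahn and Li \cite{HL} proved that they are for heavy/light Hassett spaces of genus $0$. We remove the restrictions on the weights and on the genus.

Hassett's space $\Mbar_{g,w}$ \cite{Has} depends on $w\in(\mathbb Q\cap(0,1])^n$ only through the simplicial complex $K_w=\{B:\sum_{i\in B}w_i\le1\}$. More generally, let $K$ be any simplicial complex with vertex set $V$, where $|V|=n$. We call $(g,K)$ \emph{admissible} if $n\ge1$ and either $g\ge1$ or $V$ is not a union of two faces. Blankers and Bozlee \cite{BB} constructed, for admissible $(g,K)$, a smooth proper stack $\Mbar_{g,K}$ of dimension $3g-3+n$. It parametrises connected nodal curves of genus $g$ with smooth points marked by $V$, such that
\begin{enumerate}
\item the markings at any one point form a face of $K$;
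\item the markings on a rational tail never form a face of $K$; and
\item the automorphism group is finite.
\end{enumerate}
Its tropical counterpart is denoted $M^\trop_{g,K}$. A marking is \emph{heavy} if it is an isolated vertex of $K$. The complex $K$ is \emph{multicoloured} if it is a disjoint union of simplices, called \emph{colours}. It is \emph{heavy/light} if, in addition, at most one colour has more than one element.

\subsection{Context}
Kerber and Markwig \cite{KM} computed all products of $\psi$-classes on $M^\trop_{0,n}$, using the intersection theory of \cite{AR}. Among genus $0$ Hassett spaces with two heavy markings, the standard tropical embedding gives a balanced fan exactly in the heavy/light case \cite{CHMR}. For these fans, \cite[Theorem 1.1]{HL} writes the weight of a cone as a product of local multiplicities. Each local multiplicity is an alternating sum of Alexeev--Guy type \cite{AG}, and Hahn and Li show that it is nonnegative. They propose two extensions: to the multipartite spaces of Fry \cite{Fry}, which are the multicoloured ones, and to positive genus.

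For multicoloured spaces of genus $0$, Blankers, Gillespie and Levinson \cite{BGL} have since found a positive formula for these sums and a criterion for their nonvanishing. The criterion is a relative of the one for Kapranov degrees in \cite{BELL}. They also note that nonnegativity fails on some other compactifications. In arbitrary genus, Yang \cite{Yang} proved deletion--contraction, string and dilaton equations for graphical stability conditions. Yang points out that integrals involving both heavy and light $\psi$-classes have a combinatorial description only in genus $0$.

\subsection{Main results}
The answer to our question is a parity condition.

\begin{definition}\label{def:odd}
The complex $K$ is \textbf{odd} if for every connected component $C$ there are a vertex $b\in C$ and odd integers $1\le q\le r$ such that, for $B\subseteq C$,
\[
B\in K\iff |B|\le q,\ \text{ or }\ b\notin B\text{ and }|B|\le r.
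\]
\end{definition}

Multicoloured complexes are odd, as one sees by taking $q=r$ large. Our main result is the following. See Section \ref{sec:moduli} for the tropical terminology.

\begin{thm}\label{thm:main}
Let $(g,K)$ be admissible. If $g=0$, assume that there are at least two heavy markings.
\begin{enumerate}
\item For $k\in(\mathbb Z_{\ge0})^V$, the product $\prod_i\psi_i^{k_i}$ on $M^\trop_{g,K}$ is supported on the cones $\sigma$ all of whose vertices satisfy
\[
\val(v)+|m_\sigma^{-1}(v)|=3-3g(v)+\sum_{i\in m_\sigma^{-1}(v)}k_i .
\]
The weight of such a cone is the product $\prod_v\TLM_\sigma(v)$ of its local multiplicities.
\item If $K$ is odd, then every local multiplicity is nonnegative. It is computed without subtraction by Theorems \ref{thm:recursion} and \ref{thm:reduction}.
\item If $K$ is not odd, then some product $\prod_i\psi_i^{k_i}$ has a cone of weight $-1$.
\end{enumerate}
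\end{thm}

Part (1) is formal, and the content lies in (2) and (3). For Hassett spaces the classification reads as follows.

\begin{corollary}\label{cor:hassett}
Let $(g,K_w)$ be as in Theorem \ref{thm:main}. All products of $\psi$-classes on $M^\trop_{g,w}$ have nonnegative weights if and only if, after reordering the markings, $K_w=K_{w'}$ for some
\[
w'=\bigl(1^{(h)},\,s/r,\,(1/r)^{(m)}\bigr),\qquad h,m\ge0,\quad 1\le s\le r,\quad r,s\text{ odd}.
\]
\end{corollary}

The case $g=0$, $s=1$, $r>m$ is the setting of \cite{HL}. The corollary shows, for example, that $(1,1,(1/3)^{(m)})$ gives effective products for every $m$ and in every genus, while $(1,1,(1/4)^{(m)})$ does not once $m\ge5$. This positivity is not explained by nefness; see Remark \ref{rem:nef}.

The proof of (2) reduces odd complexes to multicoloured ones, for which we give a positive recursion in all genera. Put $a_i=k_i-1$, and write $k(B)$ and $a(B)$ for the sums of the $k_i$ and the $a_i$ over $B\subseteq V$. Let
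\[
\br{V}_g=\int_{\Mbar_{g,K}}\prod_{i\in V}\psi_i^{k_i}.
\]
For $R\subseteq V$, the symbol $\br{R\mid d_1,\dots,d_s}_g$ denotes the same number after restricting $K$ and $k$ to $R$ and adding heavy markings with exponents $d_1,\dots,d_s$.

\begin{definition}\label{def:path}
Let $K$ be multicoloured, with all $k_i\ge1$. A \textbf{path} is a finite sequence of moves between states, ending at height $0$. A state consists of a colour and a height $j\ge0$. Each marking may be used at most once, and the moves are these.
\begin{enumerate}
\item If $j\ge1$: descend to height $j-1$. This has weight $1/(2j+1)$.
\item If $j\ge1$: use a marking $i$ of the current colour and move to height $j+a_i$. This has weight $2a_i/(2j+1)$.
\item If $j=0$: change to a different colour, use a nonempty set $I$ of markings of that colour, and move to height $a(I)$. This has weight $1$.
\end{enumerate}
The weight of a path is the product of the weights of its moves. For $p\in V$ and $A\subseteq V\sm p$, let $\gamma_p(A)$ be the total weight of the paths that start at height $k_p$ in the colour of $p$ and use exactly the markings in $A$.
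\end{definition}

\begin{thm}\label{thm:recursion}
Let $K$ be multicoloured, $(g,K)$ admissible and $k(V)=3g-3+n$. If $(g,n)=(0,3)$, then $\br V_g=1$. Otherwise one of the following applies.
\begin{enumerate}
\item Suppose that some exponent is zero. Then there is a marking $p$ with $k_p=0$ whose deletion preserves admissibility, and for every such $p$,
\begin{equation}\label{eq:S}
\br V_g=\sum_I\br{(V\sm p)/I}_g .
\end{equation}
Here $I$ runs over the nonempty sets of markings that have positive exponents and share one colour, different from that of $p$. In $(V\sm p)/I$, the set $I$ is replaced by a single marking of the same colour and exponent $a(I)$.
\item Suppose that no exponent is zero. Then $g\ge1$. Choose any $p\in V$. For $g=1$ we have $\br V_1=\frac18\gamma_p(V\sm p)$, and for $g\ge2$,
\begin{multline}\label{eq:V}
\br V_g=\frac12\sum_{A\sqcup R=V\sm p}\gamma_p(A)\sum_{\substack{e+e'=k_p+a(A)-2\\ e,e'\ge0}}(2e+1)!!\,(2e'+1)!!\\
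\times\Bigl(\br{R\mid e,e'}_{g-1}+\sum_{\substack{g_1+g_2=g,\ g_1,g_2\ge1\\ R_1\sqcup R_2=R}}\br{R_1\mid e}_{g_1}\br{R_2\mid e'}_{g_2}\Bigr).
\end{multline}
\end{enumerate}
\end{thm}

Rule \eqref{eq:S} lowers $n$ and rule \eqref{eq:V} lowers $g$, so the recursion terminates. Since nothing cancels, we can read off when the result is zero. Let $z(C)$ be the number of markings in $C$ with exponent $0$.

\begin{thm}\label{thm:support}
Let $K$ be multicoloured, $(g,K)$ admissible and $k(V)=3g-3+n$. If $g=1$, $n\ge2$ and there is only one colour, then $\br V_g=0$. In all other cases, $\br V_g>0$ if and only if
\begin{equation}\label{eq:H}
z(C)\le k(V\sm C)\qquad\text{for every colour $C$ with }k(C)>0.
\end{equation}
\end{thm}

Applied at each vertex, Theorem \ref{thm:support} gives the exact support of every product of $\psi$-classes on a multicoloured tropical space.

\begin{remark}
The genus $0$ case of Theorem \ref{thm:support} is due to \cite{BGL}. Rule \eqref{eq:S} is a variant of Yang's string equation \cite[Theorem B]{Yang}. To prove \eqref{eq:V} we invert the linear part of the Virasoro constraints, as Mulase--Safnuk \cite{MS} and Liu--Xu \cite{LX} do for Weil--Petersson volumes. Our additions are the positive description of the kernel by paths and the freedom to take $p$ light. The parity in Definition \ref{def:odd} has a one-variable precursor in Gessel's study \cite{Ges} of the series $1/\sum_{j\le r}(-x)^j/j!$, whose coefficients are nonnegative when $r$ is odd.
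\end{remark}

\subsection{Future directions}
We leave two questions open. Firstly, the classification changes in genus $0$ with fewer than two heavy markings. For $w=(1,(1/3)^{(4)})$ the complex $K_w$ is odd, yet formula \eqref{eq:AG} gives $\int\psi_1\psi_2=-1$. Secondly, in positive genus our products are tropicalisations of algebraic ones. It would be desirable to construct them intrinsically, in the framework of \cite{CGM}.

\section{Moduli spaces of tropical $K$-stable curves}\label{sec:moduli}

We define the tropical products in Section \ref{sub:products} and set up generating series for their weights in Section \ref{sub:series}.

\subsection{Tropical curves and products of $\psi$-classes}\label{sub:products}
Consider a connected graph $G$ with vertex genera $g(v)$, total genus $g$, and a marking function $m$ from $V$ to its vertices. For a vertex $v$, let $K_v$ be the restriction of $K$ to $m^{-1}(v)$, together with one isolated vertex for each half-edge at $v$. The graph is \textbf{$K$-stable} if every pair $(g(v),K_v)$ is admissible. The space $M^\trop_{g,K}$ is glued from the cones $\sigma=\mathbb R_{\ge0}^{E(G)}$ of edge lengths on $K$-stable graphs; for $K=K_w$ it is the space of \cite{Uli}. We write $m_\sigma$ for the marking function of $\sigma$. Each cone has a gluing map
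\[
\xi_\sigma\colon\prod_v\Mbar_{g(v),K_v}\longrightarrow\Mbar_{g,K}.
\]

\begin{definition}\label{def:product}
The \textbf{tropical product} $\prod_i\psi_i^{k_i}$ assigns to each cone $\sigma$ of dimension $3g-3+n-k(V)$ the weight $\omega(\sigma)=\deg\xi_\sigma^*\prod_i\psi_i^{k_i}$. The \textbf{local multiplicity} at a vertex $v$ is
\[
\TLM_\sigma(v)=\int_{\Mbar_{g(v),K_v}}\prod_{i\in m_\sigma^{-1}(v)}\psi_i^{k_i}.
\]
\end{definition}

This is the usual tropicalisation of a Chow class, as in \cite{Kat,Gro}. Dividing by the order of the automorphism group of the graph would affect neither signs nor supports. In genus $0$ the weights have a purely tropical meaning, in terms of the divisors from which \cite{HL} builds weighted $\psi$-classes. We recall the standard argument; compare \cite{Kat,Rau,Gro}.

\begin{proposition}\label{prop:comparison}
Let $g=0$. For a $K$-stable cone $\sigma$, the number $\omega(\sigma)$ is the weight of $\sigma$ in the Allermann--Rau product
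\[
\prod_i\Bigl(\psi_i^\trop-\sum_{i\in S\in K,\ |S|\ge2}D_S^\trop\Bigr)^{k_i}\quad\text{on }M^\trop_{0,n}.
\]
\end{proposition}

\begin{proof}
For a cone $\tau$ with closed stratum $\Mbar_\tau\subseteq\Mbar_{0,n}$ and a Chow class $\alpha$, put $\omega_\alpha(\tau)=\int_{\Mbar_\tau}\alpha$. A function $\varphi$ that is linear on cones gives a divisor $D_\varphi=\sum_S\varphi(v_S)D_S$, where the $v_S$ generate the rays. Every divisor class arises in this way, and globally linear functions give the zero class. If $\varphi$ vanishes on $\tau$, which we can arrange by subtracting a linear function, then
\[
D_\varphi\cdot[\Mbar_\tau]=\sum_{\tau'}\varphi(u_{\tau'/\tau})[\Mbar_{\tau'}],
\]
where $\tau'$ runs over the cones having $\tau$ as a facet and $u_{\tau'/\tau}$ generates the extra ray. Hence $\omega_\alpha$ is balanced, and the tropical Weil divisor of $\varphi$ on $\omega_\alpha$ is $\omega_{D_\varphi\alpha}$.

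The product in the statement is therefore $\omega_\alpha$ for $\alpha=\prod_i(\psi_i-\sum D_S)^{k_i}$. By \cite{AG}, this is the pullback of $\prod_i\psi_i^{k_i}$ along the reduction map $\Mbar_{0,n}\to\Mbar_{0,K}$. That map sends $\Mbar_\sigma$ birationally onto the corresponding stratum.
\end{proof}

\subsection{The Alexeev--Guy formula}\label{sub:series}
Let $W_g(d_1,\dots,d_\ell)=\int_{\Mbar_{g,\ell}}\prod_j\psi_j^{d_j}$. We set it equal to zero if $(g,\ell)$ is unstable or some $d_j$ is negative. Let $\mathcal P_K(V)$ be the set of partitions of $V$ into faces, and let $\ell(P)$ be the number of blocks of $P$. For admissible $(g,K)$,
\begin{equation}\label{eq:AG}
\br V_g=\sum_{P\in\mathcal P_K(V)}(-1)^{|V|-\ell(P)}\,W_g\bigl(a(B)+1:B\in P\bigr).
\end{equation}
This is \cite[Theorem 7.9]{AG} for Hassett spaces. As explained in \cite[Section 2.2]{BGL}, it holds for all simplicial complexes and all genera. We recall why.

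Deleting a maximal face $S$ with $|S|\ge2$ from $K$ gives a birational map $\rho\colon\Mbar_{g,K'}\to\Mbar_{g,K}$. The curves with a rational tail marked by $S$ form a divisor $D\cong\mathbb P^{|S|-2}\times\Mbar_{g,K/S}$, where $K/S$ has one heavy marking $\bullet$ in place of $S$. We have $\psi_i=\rho^*\psi_i+D$ for $i\in S$, and $\psi_i=\rho^*\psi_i$ otherwise. On $D$, for $i\in S$, the class $\psi_i$ is minus the hyperplane class and $\rho^*\psi_i=\psi_\bullet$. Telescoping shows that the integral changes by $(-1)^{|S|}$ times the integral over $\Mbar_{g,K/S}$ with exponent $a(S)+1$ at $\bullet$. The right side of \eqref{eq:AG} changes in the same way, and both sides agree when all markings are heavy.

For pairs that are not admissible we \emph{define} $\br V_g$ by \eqref{eq:AG}. In all cases $\br V_g=0$ unless $a(V)=3g-3$. In genus $0$ the numbers $W_0$ are multinomial coefficients, so for heavy/light $K$ our local multiplicities are those of \cite{HL}.

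Following \cite{BC}, we view \eqref{eq:AG} as a change of variables. Let
\[
F_g=\sum_{\ell\ge1}\frac1{\ell!}\sum_{d_1,\dots,d_\ell\ge0}W_g(d_1,\dots,d_\ell)\,t_{d_1}\cdots t_{d_\ell},\qquad\partial_d=\frac{\partial}{\partial t_d}.
\]
Grade the ring $\mathcal R=\mathbb Q[x_i:i\in V]/(x_i^2)$ by $\deg x_i=a_i$, and put $x^B=\prod_{i\in B}x_i$. For $\Psi\in\mathcal R$ without constant term, let $\Psi_d$ be its component of degree $d$. Let $F_g[\Psi]$ be the value of $F_g$ at $t_d=\Psi_{d-1}$ for $d\ge0$. With $\Phi_K=\sum_{B\in K}(-1)^{|B|}x^B$, formula \eqref{eq:AG} becomes
\begin{equation}\label{eq:gen}
\br{R\mid d_1,\dots,d_s}_g=[x^R]\,(\partial_{d_1}\cdots\partial_{d_s}F_g)[1-\Phi_K].
\end{equation}
Note that $F_g[\Psi]$ only involves the components of $\Psi$ of degree at least $-1$.

\section{Local multiplicities on multicoloured spaces}

In this section we prove Theorems \ref{thm:recursion} and \ref{thm:support}. The computation of the kernel is postponed to Lemma \ref{lem:kernel}.

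\subsection{Markings with exponent zero}
We begin with a statement valid for every complex.

\begin{lemma}\label{lem:string}
Suppose that $k_p=0$ and $V'=V\sm p\ne\varnothing$. Then
\[
\br V_g=\sum_{P\in\mathcal P_K(V')}(-1)^{|V'|-\ell(P)}\Bigl(\delta(P)+\sum_{B\in P,\ B\cup p\notin K}W_g(P,B)\Bigr).
\]
Here $W_g(P,B)$ is the number $W_g(a(B')+1:B'\in P)$ with the entry of $B$ lowered by one. The term $\delta(P)$ is $1$ if $g=0$ and $P$ consists of two blocks, both with $a(B)=-1$; otherwise it is $0$.
\end{lemma}

\begin{proof}
A partition of $V$ arises from some $P\in\mathcal P_K(V')$ either by adding the block $\{p\}$ or by adding $p$ to a block $B$ with $B\cup p\in K$. By the string equation, the first option contributes $\delta(P)+\sum_{B\in P}W_g(P,B)$. The second contributes $W_g(P,B)$ with the opposite sign.
\end{proof}

\begin{corollary}\label{cor:unstable}
If $S\in K$ and $a(S)=-2$, then $\br{S\mid0}_0=(-1)^{|S|}$.
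\end{corollary}

\begin{proof}
We have $|S|\ge2$ and $k_p=0$ for some $p\in S$. Call the added heavy marking $*$. In Lemma \ref{lem:string}, the only block that cannot absorb $p$ is $\{*\}$, and lowering its entry gives zero. What remains is $\delta(P)=1$ for $P=\{\{*\},S\sm p\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recursion}(1)]
We first find $p$. If $g\ge1$, then $a(V)\ge0$ forces $n\ge2$, and any marking with exponent zero will do. If $g=0$, then $a(V)=-3$, so at least three exponents vanish. With four or more colours, any of these markings will do. With three colours and $n\ge4$, one of them is not alone in its colour, and we take that one.

Now apply Lemma \ref{lem:string}. Admissibility of $V'$ gives $\delta(P)=0$, and $B\cup p\notin K$ means that $B$ and $p$ have different colours. If $W_g(P,B)\ne0$, then $a(B)\ge0$, so the set $B^+=\{i\in B:k_i>0\}$ is nonempty. We may therefore insert the factor
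\[
1=\sum_{\varnothing\ne I\subseteq B^+}(-1)^{|I|-1}.
\]
For fixed $I$, the partitions of $V'$ in which $I$ lies in a single block correspond to the partitions of $V'/I$. Giving the new marking the exponent $a(I)$ lowers the entry of its block by one. Since $|V'/I|=|V'|-|I|+1$, the signs are those of \eqref{eq:AG} for $V'/I$.
\end{proof}

\subsection{Positive exponents}
We use the Witten--Kontsevich theorem \cite{Wit,Kon} in the form given in \cite{DVV}. Fix $g\ge1$ and put $U_d=(2d+1)!!\,\partial_dF_g$. Then, for $d\ge1$,
\begin{equation}\label{eq:DVV}
U_d-\sum_{j\ge0}\frac{t_j}{(2j-1)!!}\,U_{d+j-1}=Z_d,
\end{equation}
where
\[
Z_d=\frac{\delta_{g,1}\delta_{d,1}}8+\frac12\sum_{e+e'=d-2}(2e+1)!!\,(2e'+1)!!\Bigl(\partial_e\partial_{e'}F_{g-1}+\sum_{g_1+g_2=g}\partial_eF_{g_1}\,\partial_{e'}F_{g_2}\Bigr).
\]

\begin{proof}[Proof of Theorem \ref{thm:recursion}(2)]
All $a_i$ are nonnegative, so $3g-3=a(V)\ge0$. We evaluate every series at $1-\Phi_K$. Then $t_0=0$, and for dimension reasons $\partial_eF_0=\partial_e\partial_{e'}F_0=0$.

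Let $\mathcal R$ act on sequences $(U_d)_{d\ge1}$ of elements of $\mathcal R$ by $(x^B*U)_d=x^BU_{d+a(B)}$. For a colour $C$ and $j\ge0$, put
\begin{equation}\label{eq:yf}
y=\sum_{B\in K}\frac{(-1)^{|B|}x^B}{(2a(B)+1)!!},\qquad f^C_j=\sum_{B\subseteq C}\frac{(-1)^{|B|}x^B}{(2j+2a(B)+1)!!}.
\end{equation}
Equation \eqref{eq:DVV} says that $y*U=Z$. Since $y$ has constant term $1$, we obtain $U=y^{-1}*Z$.

Let $C$ be the colour of $p$. Sorting the terms of \eqref{eq:AG} by the block $B\cup p$ that contains $p$, we find
\[
\br V_g=[x^{V\sm p}]\sum_{B\subseteq C\sm p}(-1)^{|B|}x^B\,\partial_{k_p+a(B)}F_g=[x^{V\sm p}]\,(f^C_{k_p}*U)_{k_p}.
\]
By Lemma \ref{lem:kernel}, the coefficient of $x^A$ in $f^C_{k_p}/y$ is $\gamma_p(A)$. Hence
\[
\br V_g=\sum_{A\sqcup R=V\sm p}\gamma_p(A)\,[x^R]\,Z_{k_p+a(A)}.
\]
If $g=1$, all exponents equal $1$, and only $Z_1=1/8$ occurs. If $g\ge2$, we obtain \eqref{eq:V} from \eqref{eq:gen}.
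\end{proof}

\begin{example}
Take $g=2$, two markings of the same colour, $k=(3,2)$ and $p=1$. Then $\gamma_1(\varnothing)=1/105$. Three paths use the marking $2$, and they give
\[
\gamma_1(\{2\})=\frac1{105}\Bigl(\frac2{3\cdot5}+\frac2{5\cdot7}+\frac2{7\cdot9}\Bigr)=\frac2{945}.
\]
The two choices of $A$ in \eqref{eq:V} contribute $7/2880$ and $5/2880$, for a total of $1/240$. This agrees with the value $W_2(3,2)-W_2(4)=29/5760-1/1152$ from \eqref{eq:AG}.
\end{example}

\subsection{The support}

\begin{proof}[Proof of Theorem \ref{thm:support}]
We argue by induction on $g$, and for fixed $g$ on $n$. The case $(g,n)=(0,3)$ is clear, so we exclude it. Then $k(V)>0$. Call a colour $C$ \emph{active} if $k(C)>0$.

Suppose that an active colour $C$ violates \eqref{eq:H}. Apply \eqref{eq:S} with $p\in C$; this is permitted because $|C|\ge2$. In each term, $z(C)$ drops by one, $k(V\sm C)$ drops by $|I|\ge1$, and $C$ stays active. So every term vanishes by induction.

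Next consider the exceptional case $g=1$, $n\ge2$ with one colour. Either \eqref{eq:H} fails, or all $a_i=0$. In the latter case no path of positive weight uses a marking, so $\br V_1=0$.

Now assume that \eqref{eq:H} holds and that we are not in the exceptional case. It suffices to find one positive term in the recursion.

\underline{Case 1}: no exponent is zero. For $g=1$, take the path that descends to height $0$, uses each colour not containing $p$ in a single move, and finally uses the remaining markings of the colour of $p$, if there are any. It has positive weight.

For $g\ge2$, let $A=\{i\ne p:k_i\ge2\}$. Use the elements of $A$ in the colour of $p$ one at a time and descend to height $0$. Then, for each other colour meeting $A$, use its elements of $A$ in one move and descend again. This shows $\gamma_p(A)>0$. Since $k_p+a(A)-2=3g-4$, the number $\br{R\mid1,3g-5}_{g-1}$ occurs in \eqref{eq:V}. It has no zero exponent and at least two colours, so it is positive by induction.

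\underline{Case 2}: some exponent is zero, and exactly one colour $C$ is active. Then $z(C)=0$ by \eqref{eq:H}. Take any permitted $p$, and $I=C$. In the resulting term only the new marking can have a positive exponent, and it is alone in its colour. So this term satisfies \eqref{eq:H} and is not exceptional.

\underline{Case 3}: some exponent is zero, and at least two colours are active. We take $I=\{i\}$. The resulting term still has at least two colours. Consider the slack $k(V\sm C)-z(C)$ of a colour $C$. For the colour of $p$ it is unchanged. For the colour of $i$ it is unchanged if $k_i\ge2$, and drops by one if $k_i=1$. For every other colour it drops by one.

Call an active colour \emph{tight} if its slack is zero. A tight colour contains a marking of exponent zero, and deleting that marking is permitted. If at most one colour is tight, choose a permitted $p$, in the tight colour if there is one. Choose $i$ with $k_i>0$ in another colour. Then \eqref{eq:H} is preserved.

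Suppose that $\nu\ge2$ colours are tight, and that together they contain $N$ markings of exponent zero. Adding the equations $k(C)+z(C)=k(V)$ gives
\[
(\nu-1)(3g-3+n)\le N\le n-\nu .
\]
This forces $g=0$. There are then at least three colours, so $N\le n-3$. It follows that $\nu=2$, $N=n-3$, and each tight colour has exactly one marking of positive exponent. Choose $p$ in one tight colour, and let $i$ be the marking of positive exponent in the other. Either $k_i\ge2$ or the colour of $i$ becomes inactive. Again \eqref{eq:H} is preserved.
\end{proof}

\section{Odd complexes and the classification}

We first reduce odd complexes to multicoloured ones. We then show that every other complex produces a negative weight.

\subsection{Reduction to multicoloured spaces}
Let $K$ be odd. For each component $C$, Lemma \ref{lem:factor} gives explicit elements $\Lambda^C,T^C$ in the variables $x_i$, $i\in C$. They have nonnegative coefficients and no constant term, $\Lambda^C$ has no terms of degree below $-1$, and
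\begin{equation}\label{eq:factor}
\Phi_C=e^{-\Lambda^C}-e^{-\Lambda^C_{-1}}\,T^C_{<0}.
\end{equation}
Here $\Phi_C$ is the series $\Phi$ of the restriction of $K$ to $C$, and $T^C_{<0}$ is the part of $T^C$ of negative degree. For a heavy marking $h$ we have $\Lambda^{\{h\}}=x_h$ and $T^{\{h\}}=0$.

\begin{definition}
A \textbf{cluster} is a nonempty subset $A$ of a component $C$, labelled light or heavy, whose coefficient is nonzero. The coefficient of a light cluster is $[x^A]\Lambda^C$, and that of a heavy cluster is $[x^A]T^C_{-1}$. We regard a cluster as a marking with exponent $a(A)+1\ge0$. The light clusters in $C$ share one colour, and every heavy cluster has a colour of its own. For a partition $\pi$ of a set into clusters, $c(\pi)>0$ denotes the product of their coefficients.
\end{definition}

\begin{thm}\label{thm:reduction}
Let $K$ be odd. Then
\begin{equation}\label{eq:red}
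\br V_g=\sum_\pi c(\pi)\br\pi_g,
\end{equation}
where $\pi$ runs over the partitions of $V$ into clusters. Moreover, let $S\notin K$ be contained in a component $C$, with $a(S)=-2$. Then
\begin{equation}\label{eq:tail}
\br{S\mid0}_0=[x^S]\,T^C+{\sum_\pi}'c(\pi)\br{\pi\mid0}_0 .
\end{equation}
The primed sum runs over the partitions of $S$ into clusters that have at least two colours, omitting those that consist of one light and one heavy cluster.
\end{thm}

\begin{proof}
Let $\widetilde K$ be the multicoloured complex on the set of all clusters. Send the variable of a cluster $A$ to its coefficient times $x^A$. This defines a graded ring homomorphism. For a simplex we have $\Phi=\prod(1-x_i)=e^{-\sum x_i}$, so the image of $1-\Phi_{\widetilde K}$ is
\[
\sum_C\bigl(1-e^{-\Lambda^C}+T^C_{-1}\bigr).
\]
By \eqref{eq:factor}, this agrees with $1-\Phi_K=\sum_C(1-\Phi_C)$ in all degrees at least $-1$. Taking the coefficient of $x^V$ in $F_g$ proves \eqref{eq:red}.

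The same argument applied to $\partial_0F_0$ gives $\br{S\mid0}_0=\sum_\pi c(\pi)\br{\pi\mid0}_0$. We evaluate the terms that are absent from the primed sum, dropping the superscript $C$. A single heavy cluster contributes zero. By Corollary \ref{cor:unstable}, the partitions into light clusters contribute $[x^S]e^{-\Lambda}$ in total. Since $x^S$ has degree $-2$ and $[x^S]\Phi_C=0$, equation \eqref{eq:factor} gives
\[
[x^S]e^{-\Lambda}=[x^S]\bigl(T-\Lambda_{-1}T_{-1}\bigr).
\]
Finally, in a partition into one light and one heavy cluster both exponents are zero, so $\br{\pi\mid0}_0=1$. These partitions contribute $[x^S]\Lambda_{-1}T_{-1}$. Adding the three contributions gives $[x^S]T$.
\end{proof}

\subsection{Negative local multiplicities}
Now let $K$ be arbitrary. For $S\notin K$, the number $\br{S\mid0}_0$ is the local multiplicity of a genus $0$ leaf with markings $S$.

\begin{lemma}\label{lem:obstructions}
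In each of the following situations, $S$ is a non-face contained in one component of $K$, and $\br{S\mid0}_0=-1$ for suitable exponents with $k(S)=|S|-2$.
\begin{enumerate}
\item $S\notin K$ has size $t+1$, with $t\ge2$ even. All its subsets of size $t-1$, and at least two of its subsets of size $t$, are faces.
\item $S=H\sqcup\{p,p'\}$, where $H$ is a face of even size $h\ge4$. For $A\subseteq H$, the set $A\cup p$ is a face if and only if $|A|\le h-2$. Moreover $\{i,p'\}\in K$ for all $i\in H$, but $H\cup p'\notin K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $S$ is visibly a connected non-face.

(1) At most $t-1$ markings $j$ satisfy $S\sm j\notin K$. Choose exponents with $k(S)=t-1$ that are positive at all these $j$. Compare \eqref{eq:AG} with the same sum for the full simplex on $S$. The missing partitions of $S$ are $\{S\}$ and $\{S\sm j,\{j\}\}$ for these $j$. They contribute zero: the first is unstable, and the others give three-point numbers with an entry $k_j>0$. By Corollary \ref{cor:unstable}, the sum is $(-1)^{t+1}=-1$.

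(2) Take exponents $1$ on $H$, and $0$ at $p$ and $p'$. A block containing both $p$ and $p'$ has entry $-1$ and contributes zero. The other partitions consist of blocks $A\cup p$ and $A'\cup p'$, together with an arbitrary partition $P$ of $R=H\sm(A\cup A')$. The corresponding number is $W_0(0,0,0,1,\dots,1)=\ell(P)!$. Using the identity $\sum_P(-1)^{|R|-\ell(P)}\ell(P)!=1$, we obtain
\[
\br{S\mid0}_0=\sum_{\substack{A'\subseteq H\\ A'\cup p'\in K}}(-1)^{|A'|}\sum_{\substack{A\subseteq H\sm A'\\ |A|\le h-2}}(-1)^{|A|}.
\]
The inner sum is $h-1$ for $A'=\varnothing$, it is $1$ for $|A'|=1$, and it is $0$ for $2\le|A'|<h$. The set $A'=H$ does not occur. The total is $(h-1)-h=-1$.
\end{proof}

\begin{proposition}\label{prop:structure}
If neither situation of Lemma \ref{lem:obstructions} occurs in $K$, then $K$ is odd.
\end{proposition}

\begin{proof}
Let $C'\subseteq V$ be a non-face on which $K$ is connected, and let $t$ be the least size of a non-face contained in $C'$. We \underline{claim} that $t\ge4$ is even and that one of the following holds:
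\begin{itemize}
\item[(a)] no subset of $C'$ of size $t$ is a face;
\item[(b)] $|C'|>t$, and for some $b\in C'$ the faces of size $t$ in $C'$ are exactly the subsets of size $t$ that avoid $b$.
\end{itemize}
A minimal non-face of odd size is an instance of situation (1), so $t$ is even. The absence of situation (1) also gives
\begin{equation}\label{eq:exchange}
\text{a subset of $C'$ of size $t+1$ containing two faces of size $t$ is a face.}
\end{equation}
If $t=2$, adjacency would be transitive on $C'$. By connectedness all pairs would be faces, which is absurd. So $t\ge4$.

Suppose that $H\subseteq C'$ is a face of size $t$, and let $\overline H=\{v\in C':H\cup v\in K\}$. If $p\in C'\sm\overline H$, then by \eqref{eq:exchange} the only face of size $t$ in $H\cup p$ is $H$. Thus, for $A\subseteq H$, the set $A\cup p$ is a face exactly when $|A|\le t-2$. A second element $p'\in C'\sm\overline H$ would give situation (2). Therefore $|C'\sm\overline H|\le1$.

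Let $j\in H$ and $v\in\overline H\sm H$, and consider the face $H'=(H\sm j)\cup v$. Let $v'\in\overline H\sm H'$. If $v'=j$, then $H'\cup v'=H\cup v$ is a face. Otherwise $H'\cup v'$ contains the two faces $H'$ and $(H\sm j)\cup v'$, so it is a face by \eqref{eq:exchange}. Hence $\overline H\subseteq\overline{H'}$, and equality holds by symmetry.

Repeating such exchanges, we see that every subset $H''\subseteq\overline H$ of size $t$ is a face with $\overline{H''}=\overline H$. Since $C'$ contains a non-face of size $t$, it follows that $\overline H=C'\sm b$ for some $b$. Every subset of $\overline H$ of size $t-1$ lies in some $H''$, so by \eqref{eq:exchange} no set of size $t$ containing $b$ is a face. This proves the claim.

Now let $C$ be a component of $K$. If $C$ is a face, there is nothing to prove. Otherwise apply the claim to $C$. In case (a), take $q=r=t-1$. In case (b), put $q=t-1$. The faces containing $b$ are then exactly the subsets of $C$ that contain $b$ and have size at most $q$.

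If $C\sm b$ is a face, take $r$ odd and large. If not, apply the claim to $C\sm b$, which is connected because all pairs in $C$ are faces. We obtain an even number $t'>t$. In case (a), take $r=t'-1$. Case (b) would give a marking $b'$ and a face $H\subseteq C\sm\{b,b'\}$ of size $t'$. Then $p=b'$ and $p'=b$ would be in situation (2), which is excluded.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The class $\xi_\sigma^*\psi_i$ is pulled back from the factor of the vertex $m_\sigma(i)$. So $\omega(\sigma)=\prod_v\TLM_\sigma(v)$. A factor vanishes unless its degree equals $\dim\Mbar_{g(v),K_v}$, and this is the stated condition.

(2) Each $K_v$ is odd, because oddness is preserved by restriction and by adding isolated vertices. It suffices to write $\TLM_\sigma(v)$ as a nonnegative combination of \emph{admissible} multicoloured numbers, since Theorem \ref{thm:recursion} computes those. If $g(v)\ge1$, we use \eqref{eq:red}, all of whose terms are admissible.

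Let $g(v)=0$. If $\val(v)\ge2$, then $K_v$ has two heavy markings. The same is true if $\val(v)=0$, by our hypothesis on $g=0$. In both cases $K_v$ has at least one further marking, so every partition in \eqref{eq:red} has at least three colours.

If $\val(v)=1$, then $S=m_\sigma^{-1}(v)$ is a non-face. If $S$ meets two components, every partition in \eqref{eq:red} again has at least three colours, counting the half-edge. If $S$ lies in one component, we use \eqref{eq:tail}.

(3) By Proposition \ref{prop:structure} and Lemma \ref{lem:obstructions}, there are a connected non-face $S$ and exponents on $S$ with $\br{S\mid0}_0=-1$. The set $S$ contains no heavy marking. Extend the exponents by zero.

Take a chain of genus $0$ vertices that starts at a leaf with markings $S$. If $g=0$, end the chain at a leaf carrying two heavy markings. If $g\ge1$, end it at the leg of a trivalent graph of genus $g$ with one leg, all of whose vertices have genus $0$. Place the remaining markings on the inner vertices of the chain, one on each. This graph is $K$-stable. Every vertex other than the first has moduli space $\Mbar_{0,3}$ and local multiplicity $1$. So its cone has weight $-1$.
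\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hassett}]
The complex $K_w$ has at most one component with more than one vertex. Indeed, edges $\{i,j\}$ and $\{i',j'\}$ in different components would give
\[
2\ge(w_i+w_j)+(w_{i'}+w_{j'})=(w_i+w_{i'})+(w_j+w_{j'})>2.
\]
A component with data $(b,q,r)$ is realised by giving $b$ the weight $(r-q+1)/r$ and its other markings the weight $1/r$. Isolated vertices are realised by the weight $1$. Conversely, each $K_{w'}$ in the statement is odd. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:nef}
For $w=(1,1,(1/3)^{(4)})$ and $g=0$, the curves with all four light markings on a rational tail form a copy of $\mathbb P^2$. The light $\psi$-classes restrict to minus the hyperplane class on it, so they are not nef. Nevertheless, all their tropical products are effective.
\end{remark}

\appendix
\section{Two lemmata on generating series}

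The first lemma identifies the kernel in Theorem \ref{thm:recursion}. The second supplies the coefficients in Theorem \ref{thm:reduction}.

\begin{lemma}\label{lem:kernel}
Let $K$ be multicoloured, with all $k_i\ge1$, and let $y$ and $f^C_j$ be as in \eqref{eq:yf}. The coefficient of $x^A$ in $f^C_j/y$ is the total weight of the paths that start at height $j$ in the colour $C$ and use exactly the markings in $A$.
\end{lemma}

\begin{proof}
We have the identities
\begin{align}
(2j+1)f^C_j&=f^C_{j-1}+\sum_{i\in C}2a_i\,x_i\,f^C_{j+a_i}\qquad(j\ge1),\label{eq:A1}\\
f^C_0&=y+\sum_{C'\ne C}\ \sum_{\varnothing\ne I\subseteq C'}x^I f^{C'}_{a(I)}.\label{eq:A2}
\end{align}
For \eqref{eq:A1}, compare the coefficients of $x^B$ for $B\subseteq C$. After removing the common factor $(-1)^{|B|}/(2j+2a(B)+1)!!$, the identity reads $2j+1=(2j+2a(B)+1)-2a(B)$.

In \eqref{eq:A2}, the coefficients of $x^B$ clearly agree for $B\subseteq C$. For $\varnothing\ne B\subseteq C'$ with $C'\ne C$, the coefficient on the right is a multiple of $\sum_{I\subseteq B}(-1)^{|B|-|I|}=0$, where $y$ supplies the term $I=\varnothing$.

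Divide both identities by $y$. They then determine the coefficient of $x^A$ in $f^C_j/y$, by induction on $|A|$ and, for fixed $A$, on $j$. The path sums satisfy the same recursion, as one sees by sorting paths by their first move. The term $y/y=1$ accounts for the empty path at height $0$.
\end{proof}

\begin{remark}
Suppose that $p$ is heavy, and that $A$ has a single colour and all $a_i\ge1$. Then $(2k_p+1)!!\,\gamma_p(A)=[x^A]\,y^{-1}$ is one of the constants $\alpha_{\mathbf L}$ in the recursion of Liu and Xu \cite{LX} for higher Weil--Petersson volumes. Lemma \ref{lem:kernel} shows that all these constants are positive.
\end{remark}

\begin{lemma}\label{lem:factor}
Let $C$ be a component of an odd complex, with data $(b,q,r)$. Let $X$ be the sum of the $x_i$ over $i\in C\sm b$ with $k_i=0$, and $Y$ the sum over $i\in C\sm b$ with $k_i>0$. Using the formal power series
\[
J_s(Y,X)=\int_0^Xe^u\,\frac{(Y+u)^s}{s!}\,du,
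\]
define
\begin{gather*}
Q=\frac{1+J_{q-1}(0,Y)}{1-J_r(0,Y)},\qquad\zeta=(x_bQ)_{-1},\qquad\eta=(x_bQ)_{\ge0},\\
T=e^\zeta\bigl(J_r(Y,X)+x_bJ_{q-1}(Y,X)\bigr),\qquad\Theta=Y+\eta-\log\bigl(1-J_r(0,Y)\bigr),\\
\Lambda=X+\zeta+\Theta-\log\bigl(1-e^\Theta T_{\ge0}\bigr).
\end{gather*}
Then $\Lambda$ and $T$ have nonnegative coefficients and no constant term, $\Lambda$ has no terms of degree below $-1$, and $\Phi_C=e^{-\Lambda}-e^{-\Lambda_{-1}}T_{<0}$.
\end{lemma}

\begin{proof}
The series $J_s$, $e^u$, $1/(1-u)$ and $-\log(1-u)$ have nonnegative coefficients, and $J_s(Y,X)$ is divisible by $X$. This gives the assertions on coefficients and constant terms. The element $X$ has degree $-1$, while $Y$, $Q$ and $\Theta$ involve only nonnegative degrees. Hence $x_bQ=\zeta+\eta$, and the part of $\Lambda$ of negative degree is $\Lambda_{-1}=X+\zeta$.

Put $E_s(u)=\sum_{j=0}^s(-u)^j/j!$. Since $x_i^2=0$, Definition \ref{def:odd} says that
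\[
\Phi_C=E_r(Y+X)-x_bE_{q-1}(Y+X).
\]
The derivative of $e^uE_s(Y+u)$ with respect to $u$ is $(-1)^se^u(Y+u)^s/s!$. Integrating, we get
\[
e^XE_s(Y+X)=E_s(Y)+(-1)^sJ_s(Y,X),\qquad e^YE_s(Y)=1+(-1)^sJ_s(0,Y).
\]
We now use that $r$ is odd and $q-1$ is even. The second identity gives $E_r(Y)=e^{-Y}(1-J_r(0,Y))$ and $E_{q-1}(Y)=Q\,E_r(Y)$. The first then gives
\[
e^X\Phi_C=E_r(Y)(1-x_bQ)-J_r(Y,X)-x_bJ_{q-1}(Y,X).
\]
Since $x_b^2=0$, we have $1-x_bQ=e^{-\zeta-\eta}$. Multiplying by $e^\zeta$, we conclude that
\[
e^{X+\zeta}\Phi_C=e^{-\Theta}-T=e^{-\Theta}\bigl(1-e^\Theta T_{\ge0}\bigr)-T_{<0}=e^{X+\zeta-\Lambda}-T_{<0}.\qedhere
\]
\end{proof}

\begin{thebibliography}{CHMR16}

\bibitem[AG08]{AG} V. Alexeev and G. M. Guy. Moduli of weighted stable maps and their gravitational descendants. \emph{J. Inst. Math. Jussieu} 7 (2008), 425--456.

\bibitem[AR10]{AR} L. Allermann and J. Rau. First steps in tropical intersection theory. \emph{Math. Z.} 264 (2010), 633--670.

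\bibitem[BB22]{BB} V. Blankers and S. Bozlee. On compactifications of $\mathcal M_{g,n}$ with colliding markings. arXiv:2208.09745.

\bibitem[BC19]{BC} V. Blankers and R. Cavalieri. Wall-crossings for Hassett descendant potentials. arXiv:1907.06277.

\bibitem[BGL25]{BGL} V. Blankers, M. Gillespie and J. Levinson. Sign-reversing involutions in moduli spaces of curves. arXiv:2512.20456.

\bibitem[BELL23]{BELL} J. Brakensiek, C. Eur, M. Larson and S. Li. Kapranov degrees. arXiv:2308.12285.

\bibitem[CGM20]{CGM} R. Cavalieri, A. Gross and H. Markwig. Tropical $\psi$ classes. arXiv:2009.00586.

\bibitem[CHMR16]{CHMR} R. Cavalieri, S. Hampe, H. Markwig and D. Ranganathan. Moduli spaces of rational weighted stable curves and tropical geometry. \emph{Forum Math. Sigma} 4 (2016), e9.

\bibitem[DVV91]{DVV} R. Dijkgraaf, H. Verlinde and E. Verlinde. Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity. \emph{Nuclear Phys. B} 348 (1991), 435--456.

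\bibitem[Fry19]{Fry} A. Fry. Tropical moduli space of rational graphically stable curves. arXiv:1910.00627.

\bibitem[Ges18]{Ges} I. M. Gessel. Reciprocals of exponential polynomials and permutation enumeration. arXiv:1807.09290.

\bibitem[Gro15]{Gro} A. Gross. Intersection theory on tropicalizations of toroidal embeddings. arXiv:1510.04604.

\bibitem[HL21]{HL} M. A. Hahn and S. Li. Intersection numbers on tropical Hassett spaces. arXiv:2108.00875.

\bibitem[Has03]{Has} B. Hassett. Moduli spaces of weighted pointed stable curves. \emph{Adv. Math.} 173 (2003), 316--352.

\bibitem[Kat12]{Kat} E. Katz. Tropical intersection theory from toric varieties. \emph{Collect. Math.} 63 (2012), 29--44.

\bibitem[KM09]{KM} M. Kerber and H. Markwig. Intersecting Psi-classes on tropical $M_{0,n}$. \emph{Int. Math. Res. Not.} 2009, no. 2, 221--240.

\bibitem[Kon92]{Kon} M. Kontsevich. Intersection theory on the moduli space of curves and the matrix Airy function. \emph{Comm. Math. Phys.} 147 (1992), 1--23.

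\bibitem[LX07]{LX} K. Liu and H. Xu. Recursion formulae of higher Weil--Petersson volumes. arXiv:0708.0565.

\bibitem[MS08]{MS} M. Mulase and B. Safnuk. Mirzakhani's recursion relations, Virasoro constraints and the KdV hierarchy. \emph{Indian J. Math.} 50 (2008), 189--218.

\bibitem[Rau16]{Rau} J. Rau. Intersections on tropical moduli spaces. \emph{Rocky Mountain J. Math.} 46 (2016), 581--662.

\bibitem[Uli15]{Uli} M. Ulirsch. Tropical geometry of moduli spaces of weighted stable curves. \emph{J. Lond. Math. Soc.} 92 (2015), 427--450.

\bibitem[Wit91]{Wit} E. Witten. Two-dimensional gravity and intersection theory on moduli space. \emph{Surv. Differ. Geom.} 1 (1991), 243--310.

\bibitem[Yan26]{Yang} A. X. Yang. Deletion--contraction properties of graphically stable spaces. arXiv:2608.11487.

\end{thebibliography}

\end{document}
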